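# An elementary proof of Lempert's theorem on ellipsoids in pseudoconvex families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lempert proved that if $v(s)$ is the supremal volume of a hermitian ellipsoid in the fiber over $s$ of a pseudoconvex family, then $-\log v$ is plurisubharmonic. We prove this in full generality, in about a page, from Weierstrass's approximation theorem, the maximum modulus principle and the mean value property. We also give a short proof of his companion result that no equivariant choice of ellipsoids preserves pseudoconvexity.

## 1. Introduction

Let $B\subset\mathbb C^n$ be the open unit ball. A *hermitian ellipsoid* is a set $AB$ with $A\in \mathrm{GL}_n(\mathbb C)$. A *pseudoconvex family* over a complex manifold $S$ is a Stein open set $X\subset S\times\mathbb C^n$ that contains $S\times\{0\}$. Its fibers are $X_s=\{x:(s,x)\in X\}$.

**Theorem A** (Lempert [1, Theorem 1.2]). *Let $X\subset S\times \mathbb C^n$ be a pseudoconvex family, and let*
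$$v(s)=\sup\{\operatorname{Vol}E:\ E\subset X_s\text{ is a hermitian ellipsoid}\}\in(0,\infty].$$
*Then $-\log v:S\to[-\infty,\infty)$ is plurisubharmonic.*

The fibers need not be bounded, connected or smooth. The constant $-\infty$ counts as plurisubharmonic.

### Previous work

The case where the fibers are unit balls of norms is due to Rochberg [4]. The only written proof of the general case that I know is Lempert's. It uses:

1. existence and uniqueness of maximal ellipsoids, from [2];
2. continuity of the maximal ellipsoid in strongly pseudoconvex families;
3. solvability and stability of a Dirichlet problem for ellipsoids, which rest on the matrix factorization theorem of [3];
4. exhaustion of $X$ by strongly pseudoconvex families, followed by a limit argument;
5. the continuity method, and harmonicity of $\log|\det H|$ for holomorphic invertible $H$.

Another possible route is the minimum principle of Kiselman [5] and Loeb [6]. One would apply its version for compact groups [7, Theorem 1.3], locally over $S$, to $-\log|\det A|$ on the invertible part of the set $\Omega$ below. This moves the difficulty into the minimum principle, which [7] proves with the Ohsawa–Takegoshi theorem.

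### What is new

The proof in Section 2 keeps item 5 and eliminates items 1–4. It invokes no minimum principle, factorization theorem or $\bar\partial$-theory. The only property of a Stein manifold that it uses is holomorphic convexity, which is part of the definition.

The main observation is that the ellipsoids over the boundary of a disc need only be nearly maximal *on average*. This is an open condition, so it can be met by a matrix *polynomial*. For a polynomial, solving the Dirichlet problem is replaced by dividing out finitely many zeros.

The individual devices are classical. Patching over arcs and then approximating by Laurent polynomials is standard in Poletsky's theory of discs; Lárusson and Poletsky [8] use it to prove a case of Kiselman's principle. The division uses a Blaschke–Potapov factor [9], as in elementary proofs of the matrix Fejér–Riesz theorem such as [10].

Section 3 gives a short proof of the other theorem announced in the introduction of [1]. It is not needed for Theorem A.

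## 2. Proof of Theorem A

Let $\Delta$ be the unit disc, $\mathbb T$ its boundary, and $m$ normalized arc length on $\mathbb T$. We first recall the classical continuity principle, with its proof.

**Lemma.** *Let $X$ be a pseudoconvex family. Let $\gamma$ and $h$ be holomorphic maps from a neighborhood of $\overline\Delta$ to $S$ and $\mathbb C^n$, respectively. If $(\gamma(z),th(z))\in X$ for all $z\in\mathbb T$ and $t\in[0,1]$, then $(\gamma(0),h(0))\in X$.*

*Proof.* Put $f_t=(\gamma,th)$. The set $K=\bigcup_{t\in[0,1]} f_t(\mathbb T)$ is a compact subset of $X$. Since $X$ is Stein, so is its holomorphic hull $\widehat K$ in $X$. By the maximum modulus principle,
$$f_t(\overline\Delta)\subset X\iff f_t(\overline\Delta)\subset\widehat K .$$
The left condition is open in $t$, and the right one is closed. They hold for $t=0$, hence for $t=1$. ∎

### Setup

Define
$$\Omega=\{(s,A)\in S\times\mathbb C^{n\times n}: A\overline B\subset X_s\},\qquad u(s)=\sup\{\log|\det A|:(s,A)\in\Omega\}.$$
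The set $\Omega$ contains $S\times\{0\}$, and it is open because $\overline B$ is compact. Hence $u:S\to(-\infty,\infty]$ is lower semicontinuous. With $\|\cdot\|$ the operator norm, we also have
$$(s,A)\in\Omega,\quad \|C\|\le1\quad\Longrightarrow\quad (s,AC)\in\Omega. \tag{1}$$

If $AB\subset X_s$, then $(s,tA)\in\Omega$ for $0<t<1$. Therefore $\log v=2u+\log\operatorname{Vol}B$, and we must prove the super-mean-value inequality for $u$. Fix a holomorphic map $\gamma$ from a neighborhood of $\overline\Delta$ to $S$, and a real number $c<\int u\circ\gamma\,dm$. It suffices to show that $u(\gamma(0))>c$.

Call a continuous map $P:\mathbb T\to\mathrm{GL}_n(\mathbb C)$ **good** if
$$(\gamma(z),P(z))\in\Omega\quad\text{for all }z\in\mathbb T,\qquad\text{and}\qquad\int\log|\det P|\,dm>c .$$
Goodness is preserved by sufficiently small uniform perturbations. By (1), it is also preserved by right multiplication by a continuous unitary-valued function.

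### Step 1. There is a good map

By lower semicontinuity and monotone convergence, there is a continuous function $g<u\circ\gamma$ on $\mathbb T$ with $\int g\,dm>c$. For each $z\in\mathbb T$ there is a matrix $A$ such that
$$(\gamma(z),A)\in\Omega,\qquad \log|\det A|>g(z). \tag{2}$$
By polar decomposition and (1), we may take $A$ positive definite. The same $A$ satisfies (2) at all nearby points. So we can cut $\mathbb T$ into finitely many closed arcs $J_j$ such that (2) holds on $J_j$ with a single positive definite matrix $A_j$.

Let $d(z)\in[0,1]$ be half the Euclidean distance from $z$ to the set of endpoints of these arcs. For $\delta>0$, put
$$Q(z)=d(z)^\delta A_j,\qquad z\in J_j .$$
Then $Q$ is continuous and positive semidefinite on $\mathbb T$, and $(\gamma(z),Q(z))\in\Omega$ by (1). Since $\log d$ is integrable, we can fix $\delta$ so small that
$$\int\log\det Q\,dm\ \ge\ \int g\,dm+n\delta\int\log d\,dm\ >\ c .$$
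For $\varepsilon>0$, the matrix $Q+\varepsilon I$ is invertible and has determinant at least $\det Q$. As $\Omega$ is open, $Q+\varepsilon I$ is good for small $\varepsilon$.

### Step 2. There is a good polynomial

By Step 1 and Weierstrass's theorem, some Laurent polynomial $\sum_{|k|\le N}C_kz^k$ with matrix coefficients is good. Multiply it by $z^NI$, which is unitary on $\mathbb T$.

### Step 3. Some good polynomial is invertible on all of $\overline\Delta$

Choose a good polynomial $P$ for which $\det P$ has the fewest zeros in $\Delta$, counted with multiplicity. Suppose that $\det P(a)=0$ for some $a\in\Delta$. After multiplying $P$ on the right by a constant unitary matrix, we may assume that the first column of $P(a)$ is zero. Then
$$\widetilde P(z)=P(z)\,\operatorname{diag}\Big(\frac{1-\bar az}{z-a},\,1,\dots,1\Big)$$
is again a polynomial. It is good, because the diagonal factor is unitary on $\mathbb T$. But $\det\widetilde P$ has one zero fewer in $\Delta$ than $\det P$, a contradiction.

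### Step 4. Conclusion

Take $P$ as in Step 3. For each $b\in\overline B$, the Lemma applies to $h(z)=P(z)b$ and gives $P(0)b\in X_{\gamma(0)}$. Thus $(\gamma(0),P(0))\in\Omega$. Since $\log|\det P|$ is harmonic near $\overline\Delta$,
$$u(\gamma(0))\ \ge\ \log|\det P(0)|\ =\ \int\log|\det P|\,dm\ >\ c .$$
This proves Theorem A. ∎

**Remark.** For $1\le k\le n$, Theorem A remains true with volume replaced by the product of the $k$ shortest of the $n$ complex semi-axes. To see this, let $\lambda(A)$ be the logarithm of the product of the $k$ smallest singular values of $A$, and use $\lambda$ in place of $\log|\det|$. It has the properties that the proof needs:

- It is continuous on $\mathrm{GL}_n(\mathbb C)$ and unitarily invariant.
- It satisfies $\lambda(tA)=\lambda(A)+k\log t$ for $t>0$.
- It satisfies $\lambda(Q+\varepsilon I)\ge\lambda(Q)$ for positive semidefinite $Q$.
- For holomorphic invertible $P$, the function $\lambda(P)=-\log\|\Lambda^kP^{-1}\|$ is superharmonic. So the equality in Step 4 becomes $\ge$.

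The case $k=n$ is Theorem A. The case $k=1$ is the classical plurisubharmonicity of $-\log\operatorname{dist}(0,\partial X_s)$.

## 3. No equivariant choice of ellipsoids preserves pseudoconvexity

Let $\mathcal K$ be the set of bounded, balanced, strongly convex domains in $\mathbb C^n$ with smooth boundary. The following is [1, Theorem 4.1]. It implies [1, Theorem 1.4] by restriction to balanced domains.

**Theorem B** (Lempert). *Let $n\ge2$. Suppose $\Psi$ assigns a hermitian ellipsoid to each $Y\in\mathcal K$, and that $\Psi(AY)=A\Psi(Y)$ for all $A\in\mathrm{GL}_n(\mathbb C)$. Then there is a pseudoconvex family $X$ with fibers in $\mathcal K$ such that $X'=\{(s,x):x\in\Psi(X_s)\}$ is not a pseudoconvex family.*

As in [1], we use symmetry to force $\Psi(Y)$ to be a ball, together with linear maps that shrink $Y$ but not the ball. Here all the fibers are linear images of $Y$. This makes the monotonicity lemma [1, Lemma 4.2] and its gluing construction unnecessary.

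*Proof.* Put
$$Lx=(12x_1-15x_2,\,4x_2,\dots,4x_n),\qquad F(x)=\sum_j|x_j|^4+\varepsilon|x|^4 .$$
If $\varepsilon=0$ and $x\neq0$, then
$$\tfrac14\,dF_x(Lx)\ \ge\ 12|x_1|^4-15|x_1|^3|x_2|+4\sum_{j\ge2}|x_j|^4\ >\ 0,$$
because $16|x_1|^3|x_2|\le 12|x_1|^4+4|x_2|^4$ by the arithmetic–geometric mean inequality. Fix $\varepsilon>0$ so small that $dF_x(Lx)>0$ still holds for $|x|=1$.

The real Hessian of $F$ is positive definite away from $0$, so $Y=\{F<1\}$ belongs to $\mathcal K$. The domain $Y$ is invariant under permutations and independent rotations of the coordinates. So is $\Psi(Y)$, and hence $\Psi(Y)=rB$ for some $r>0$.

Let $\rho(s,x)=F(x+|s|^2Lx)$ for $s\in\mathbb C$. Its real Hessian at $(0,x)$ is the quadratic form
$$(\sigma,w)\longmapsto 2|\sigma|^2\,dF_x(Lx)+d^2F_x(w,w),$$
which is positive definite for $|x|=1$. By compactness, the Hessian stays positive definite for $|x|=1$ and $s$ in a small disc $S$ about $0$. Since $\rho$ is homogeneous in $x$, the same holds for all $x\ne0$. By continuity the Hessian is semidefinite at $x=0$, so $\rho$ is convex on $S\times\mathbb C^n$.

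Therefore $X=\{(s,x)\in S\times\mathbb C^n:\rho(s,x)<1\}$ is convex, hence Stein. Its fibers are $(I+|s|^2L)^{-1}Y\in\mathcal K$, and equivariance gives
$$X'=\{(s,x)\in S\times\mathbb C^n:\ \big|x+|s|^2Lx\big|<r\}.$$

Let $a=\frac r{\sqrt5}(1,2,0,\dots,0)$. Then $|a|=r$ and $\langle La,a\rangle=-2r^2/5<0$. Thus $|a+\eta^2La|<r$ for small $\eta>0$, and so $(\eta z,ta)\in X'$ for all $z\in\mathbb T$ and $t\in[0,1]$. But $(0,a)\notin X'$. By the Lemma, $X'$ is not a pseudoconvex family. ∎

## References

These are cited for credit and comparison. The proofs above use none of their results.

1. L. Lempert, *Ellipsoids in pseudoconvex domains II*, arXiv preprint, August 2026.
2. L. Lempert, the predecessor of [1], cited there as [Le26], 2026.
3. L. Lempert, *Noncommutative potential theory*, Anal. Math. 43 (2017), 603–627.
4. R. Rochberg, *Interpolation of Banach spaces and negatively curved vector bundles*, Pacific J. Math. 110 (1984), 355–376.
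5. C. O. Kiselman, *The partial Legendre transformation for plurisubharmonic functions*, Invent. Math. 49 (1978), 137–148.
6. J.-J. Loeb, *Action d'une forme réelle d'un groupe de Lie complexe sur les fonctions plurisousharmoniques*, Ann. Inst. Fourier 35 (1985), no. 4, 59–97.
7. F. Deng, Z. Wang, L. Zhang and X. Zhou, *A new proof of Kiselman's minimum principle for plurisubharmonic functions*, C. R. Math. 357 (2019), 345–348; arXiv:1810.12733.
8. F. Lárusson and E. A. Poletsky, *Plurisubharmonic subextensions as envelopes of disc functionals*, arXiv:1201.5875.
9. V. P. Potapov, *The multiplicative structure of $J$-contractive matrix functions*, Trudy Moskov. Mat. Obšč. 4 (1955), 125–236.
10. L. Ephremidze, *An elementary proof of the polynomial matrix spectral factorization theorem*, arXiv:1011.3777.
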